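\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\qn}[1]{\langle #1\rangle}
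\newcommand{\wt}{\widetilde}

\begin{document}

\title{Loop spaces and Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Functions on the derived loop space of a smooth projective variety carry a
circle action by loop rotation and a $\Gm$-action by dilation. The first
extends to the Hochschild homology of any family of dg categories. We prove
that the second does not: Hodge numbers, and even Betti numbers, can jump in
a connected family of smooth and proper dg categories over $\C$. To do so,
we construct arbitrarily many rational sevenfolds with distinct Picard
numbers which carry full exceptional collections with one and the same Gram
matrix. The construction combines degenerations of Calabi--Yau fivefolds
with a stabilization theorem for products of reflections in arithmetic
groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

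Ben-Zvi and Nadler \cite{BN} derive the de Rham theory of a smooth variety
from two symmetries of its loop space. Rotation gives the de Rham
differential, and dilation gives the grading by degree of forms. Rotation
belongs to noncommutative geometry, where it is the source of cyclic
homology. A basic problem is to decide how much of dilation belongs there
too. In concrete terms: does a noncommutative space have Hodge numbers?

We show that the answer is no, as soon as one asks that these numbers be
constant in smooth proper families, as they are for varieties. The failure
occurs already for rational varieties whose cohomology is spanned by
algebraic cycles.

The rest of the Introduction states the results and explains the method.
Section~\ref{prelim} collects background on exceptional collections and
arithmetic groups. Section~\ref{words} proves the stabilization theorem.
Section~\ref{divisors} constructs the relations among reflections to which
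it will be applied, and Section~\ref{group} verifies its hypotheses. The
main results are deduced in Section~\ref{proofs}.

\subsection{Dilation of loops}
Let $X$ be a smooth projective complex variety. Its derived loop space
$\cL X$ is identified in \cite{BN} with the odd tangent bundle, and the
formality of cochains on the circle provides an action of $\Gm$ which
rescales the fibers. The weight decomposition of functions on $\cL X$ is
the Hochschild--Kostant--Rosenberg decomposition
$$
HH_i(X)\simeq\bigoplus_{p-q=i}H^q(X,\Omega^p_X).
$$
So the Hodge numbers of $X$ are the multiplicities of the dilation weights.

The left hand side depends only on the dg category $\Perf(X)$. It is
defined for every smooth and proper dg category, and by Kaledin's
degeneration theorem \cite{Ka} its dimension is locally constant in
families. A conjecture attributed to Kontsevich, motivated by \cite{Ko},
predicts that the dimensions of the individual summands also depend only on
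$\Perf(X)$. The most natural explanation would be a definition of Hodge
numbers for smooth and proper dg categories with the same behavior in
families as the classical ones.

\subsection{Families of categories}
Our main theorem rules out such a definition. For a variety without odd
cohomology, write $p(X)=\sum_i b_{2i}(X)t^i$. For a variety with a full
exceptional collection one has $b_{2i}=h^{i,i}$, and the other Hodge
numbers vanish.

\begin{thm}\label{main}
There is an integer $N\geq1$ such that, for every $k\geq1$, there exist
smooth projective rational complex sevenfolds $X_0,\dots,X_k$ with the
following properties.

(1) Their Betti numbers satisfy
$$
p(X_j)=p(X_0)+jN\,t(1-t)^4(1+t).
$$
In particular, $h^{1,1}(X_j)=h^{1,1}(X_0)+jN$.

(2) They carry full exceptional collections with the same Gram matrix.

(3) The categories $\Perf(X_j)$ are fibers of one smooth and proper dg
category over a connected (reducible) affine curve.
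\end{thm}

Products with projective spaces give examples in every dimension at least
seven. In terms of loop spaces, the theorem has the following meaning.

\begin{corollary}\label{no dilation}
There is a smooth and proper dg category $\cC$ over a connected affine
curve $S$ such that no $\Gm$-action on the perfect complex $HH(\cC/S)$
has the weight multiplicities of the dilation action on $\cO(\cL X)$ at
every fiber of the form $\Perf(X)$.
\end{corollary}

\begin{remark}
By part (2), the integral Grothendieck groups of the $X_j$ are isomorphic
compatibly with the Euler forms, the Serre operators, and bases of
exceptional objects. The Gram matrix is the object which Dubrovin's
conjecture \cite{Du} identifies with the Stokes matrix of quantum
cohomology. The theorem shows that it does not determine the Betti numbers.
\end{remark}

\subsection{Linear combinations of Hodge numbers}
Call two smooth projective varieties \emph{categorically deformation
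equivalent} if their categories of perfect complexes are fibers of a smooth
and proper dg category over a connected $\C$-scheme of finite type. The
Hodge diamond of an $n$-fold has about $n^2/4$ independent entries. At most
$4(n+1)$ independent linear combinations of them survive this relation.

\begin{corollary}\label{linear}
Suppose that a rational linear combination of the Hodge numbers of smooth
projective $n$-folds is invariant under categorical deformation
equivalence. Then, modulo Hodge symmetry and Serre duality, it lies in the
span of
$$
h^{i,0},\qquad \sum_q h^{i+q,q},\qquad \sum_q(-1)^qh^{i+q,q},\qquad
\sum_q q^2h^{i+q,q}\qquad(0\leq i\leq n).
$$
\end{corollary}

The first three families are the birationally invariant Hodge numbers, the
Hochschild numbers, and the signatures of \cite{Ab3}. The fourth consists
of second moments, as in the Libgober--Wood identity \cite{LW}. We do not
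assert that all of these are invariant.

\subsection{Relation to derived invariance}
Kontsevich's conjecture is known in dimension at most four. This rests on
the invariance of $h^{1,0}$, due to Popa and Schnell \cite{PS}, on
\cite{Ab1}, and on the invariance of the signature; see \cite{Ab3} for the
history. Further cases are proved in \cite{Ab3,Ab4}, and Hodge numbers for
certain three-dimensional Calabi--Yau categories are proposed in
\cite{Ab2}. In positive characteristic, Addington and Bragg \cite{AB} found
derived equivalent threefolds with different Hodge numbers, though with
equal Betti numbers.

The closest precedent for Theorem~\ref{main} known to us is Abuaf's pair of
rational fivefolds \cite[Section 3.1]{Ab3}. These have different Hodge
numbers, but equal Hochschild numbers and equal signatures of the
symmetrized Euler form. To connect the categories themselves, we match the
whole integral Euler form together with an exceptional basis.

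\begin{remark}
We do not settle Kontsevich's conjecture: the $X_j$ are not claimed to be
derived equivalent. What the theorem shows is that the conjecture cannot be
proved by invariants of dg categories which are constant in smooth proper
families.
\end{remark}

\subsection{Blowups and reflections}
Here is the idea of the construction. An exceptional object gives a
reflection of the Grothendieck group with its symmetrized Euler form. An
exceptional collection gives a word in reflections, and mutations act by
Hurwitz moves.

Let $Z\subset D\subset P$ be a flag of smooth divisors, with $P$ of odd
dimension and $\omega_D$ trivial along $Z$. Blowing up $P$ along $Z$ leaves
$D$ unchanged, so this can be repeated at will. Each blowup appends a block
of reflections whose product is the twist by $\cO_D(Z)$. A linear
equivalence between sums of such divisors therefore gives two words with
the same product. We find one for which the words have the same length, but
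the blowups have different Betti numbers.

After further common blowups, the only obstruction to Hurwitz equivalence
lies in a central extension of a reflection group. We choose $P$ so that
this group is arithmetic of large rank. A theorem of Borel then makes the
obstruction torsion, and we remove it by passing to powers of the two
words.

Stabilization of factorizations goes back to Conway and Parker (see the
appendix of \cite{FV}) and was applied to Lefschetz fibrations by Auroux
\cite{Au}. Our use of Eichler transformations follows the theory of
monodromy groups of singularities \cite{Eb}.

\section{Preliminaries}\label{prelim}

We work over $\C$, and all functors are derived. We write $K(X)$ for the
Grothendieck group of a smooth projective variety, $\chi=\chi_X$ for its
Euler form, and
$$
(A,B)=\chi(A,B)+\chi(B,A).
$$

\subsection{Exceptional collections}
In an exceptional collection $E_1,\dots,E_m$, morphisms vanish from $E_j$
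to $E_i$ for $j>i$. The \emph{Gram matrix} is $(\chi(E_i,E_j))$. Thus
$(E_i,E_i)=2$, and $(E_i,E_j)=\chi(E_i,E_j)$ for $i<j$. Full exceptional
collections are preserved by shifts and by mutations \cite{Bon}. Up to
sign, the two mutations replace the classes of an adjacent pair $E,E'$ by
$E'-(E,E')E,\ E$ and by $E',\ E-(E,E')E'$.

\subsection{Blowups}\label{blowups}
Let $\pi:\wt P\to P$ be the blowup of a smooth projective variety along a
smooth center $Y$ of codimension $c\geq2$. Let $j:E\to\wt P$ be the
exceptional divisor and $q:E\to Y$ the projection. For $B\in\Perf(Y)$, put
$$
B_k=j_*q^*B\otimes\cO(-kE).
$$
Suppose $P$ and $Y$ have full exceptional collections. By Orlov's theorem
\cite{Or}, one obtains a full exceptional collection on $\wt P$ by taking
the pullback of that of $P$, followed, for $k=0,\dots,c-2$ in turn, by the
objects $B_k$ with $B$ in that of $Y$. Each functor $B\mapsto B_k$ is
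fully faithful. For $A\in K(P)$, adjunction and semiorthogonality give
\begin{equation}\label{pairing}
(\pi^*A(-kE),B_k)=\chi_Y(A|_Y,B).
\end{equation}
We also have, in $K(\wt P)$,
\begin{equation}\label{step}
\pi^*A(-(k+1)E)=\pi^*A(-kE)-(A|_Y)_k.
\end{equation}
When $c=2$, the Betti numbers change by $p(\wt P)=p(P)+t\,p(Y)$.

\subsection{Directed categories in families}

\begin{lemma}\label{family}
Suppose that smooth projective varieties $X_0,\dots,X_k$ have full
exceptional collections with the same Gram matrix. Then the $\Perf(X_j)$
are fibers of a smooth and proper dg category over the union of the
coordinate axes
$$
S=\Spec\C[x_0,\dots,x_k]/(x_ix_j:i\neq j).
$$
\end{lemma}

\begin{proof}
By \cite{Bod}, $\Perf(X_j)$ is the category of perfect modules over a dg
category $\cA_j$ with objects $1,\dots,m$, modelling the given collection,
such that $\cA_j(a,a)=\C$, $\cA_j(a,b)=0$ for $a>b$, and $\cA_j(a,b)$ is
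finite dimensional for $a<b$. We may add to $\cA_j(a,b)$, for $a<b$, a
finite dimensional acyclic complex which composes to zero with all
morphisms between distinct objects. This does not change the
quasi-equivalence class. The Euler characteristic of $\cA_j(a,b)$ is
independent of $j$, so by such additions we can make its underlying graded
vector space independent of $j$.

Let $d_j$ and $\mu_j$ be the differential and the composition of $\cA_j$ on
morphisms between distinct objects. Extend the common graded spaces to
$\cO(S)$ and equip them with
$$
d=\sum_jx_jd_j,\qquad \mu=\sum_jx_j\mu_j,
$$
keeping the identities as strict units. The axioms of a dg category are
homogeneous quadratic equations in $(d,\mu)$, so they hold because
$x_ix_j=0$ for $i\ne j$. The morphism complexes are bounded complexes of
finite free modules, so the category is proper. It is smooth because it is
directed, which makes the reduced bar resolution of the diagonal bimodule
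finite. Its fiber at the point $x_j=1$ of the $j$th axis is $\cA_j$.
\end{proof}

\subsection{Arithmetic groups}
We use two results on lattices in semisimple groups.

\begin{thm}[Benoist--Miquel \cite{BM}]\label{BM}
Let $\mathbf G$ be a simple real algebraic group of real rank at least two.
A discrete Zariski dense subgroup of $\mathbf G$ which contains a lattice
in the unipotent radical of a proper parabolic subgroup is a lattice in
$\mathbf G$.
\end{thm}

\begin{thm}[Borel {\cite[Theorem 7.5 and \S9]{Bor}}]\label{Borel}
There is an integer $r_0\geq3$ such that $H^2(\Gamma,\Q)=0$ for every
arithmetic subgroup $\Gamma\subset\SO(V)$, whenever $V$ is a nondegenerate
rational quadratic space of Witt index at least $r_0$.
\end{thm}

Indeed, Borel identifies $H^*(\Gamma,\R)$ with the invariant forms on the
symmetric space, in a range of degrees tending to infinity with the
$\Q$-rank. For $p,q\geq3$, the symmetric space of $\SO(p,q)$ is irreducible
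and not Hermitian, so it has no nonzero invariant two-form.

\section{Words in reflections}\label{words}

Let $V$ be a finite dimensional $\Q$-vector space with a symmetric bilinear
form. A \emph{root} is a vector $r$ with $(r,r)=2$, and its reflection is
$s_r(v)=v-(v,r)r$.

\subsection{Hurwitz moves}

\begin{defn}
The monoid $\cH$ is generated by letters $[r]$, one for each root, subject
to the relations
\begin{equation}\label{hurwitz}
[-r]=[r],\qquad [r][r']=[s_rr'][r].
\end{equation}
A word $w=[r_1]\cdots[r_m]$ has \emph{length} $|w|=m$ and \emph{product}
$s_{r_1}\cdots s_{r_m}$. It \emph{represents} a variety $X$ if $X$ has a
full exceptional collection with $\chi(E_i,E_j)=(r_i,r_j)$ for all $i<j$.
\end{defn}

The second relation can also be written $[r'][r]=[r][s_rr']$.

\begin{lemma}\label{mutation}
If two words are equal in $\cH$ and one of them represents $X$, then so
does the other.
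\end{lemma}

\begin{proof}
The linear map $K(X)\to V$ sending $E_i$ to $r_i$ preserves the symmetric
forms. It carries shifts and mutations to the moves \eqref{hurwitz} and
their inverses.
\end{proof}

For a word $u$, let $G(u)$ be the group generated by the reflections in its
letters.

\begin{lemma}\label{squares}
Let $r$ be a root. The following hold in $\cH$.

(1) The square $[r]^2$ is central.

(2) For any word $u$ and any $g\in G(u)$, we have $u[r]^2=u[gr]^2$.

(3) A word in which $[r]$ occurs at least $n$ times equals $[r]^nw$ for
some word $w$.
\end{lemma}

\begin{proof}
For (1), we have $[r][r][r']=[r][s_rr'][r]=[r'][r][r]$. For (2), we have
$[r'][r]^2=[s_{r'}r]^2[r']$. By (1), this gives $u[r]^2=u[s_{r'}r]^2$
whenever $[r']$ occurs in $u$, and we iterate. For (3), use
$[r'][r]=[r][s_rr']$ to move the occurrences of $[r]$ to the front,
starting with the leftmost.
\end{proof}

\subsection{Stabilization}
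Fix a word $u$, a letter $[\ell]$ of $u$, and a subspace $V_0\subset V$.
Put
$$
R=G(u)\ell,\qquad R_0=R\cap V_0.
$$
Reflections in elements of $R$ lie in $G(u)$, so $R_0$ is stable under its
own reflections. Let $W$ be the group of isometries of $V_0$ which they
generate.

\begin{prop}\label{stable}
Suppose that $H^2(W,\Q)=0$. Let $a,b$ be words in elements of $R_0$ with
the same length and the same product. Then there are integers $N\geq1$ and
$\nu\geq0$ such that, for every word $w$,
$$
uw[\ell]^{2\nu}a^N=uw[\ell]^{2\nu}b^N\qquad\text{in }\cH.
$$
\end{prop}

\begin{proof}
Let $\wt W$ be the monoid generated by the letters $[r]$, $r\in R_0$,
subject to \eqref{hurwitz} and to $[r]^2=1$. It is a group, and it surjects
onto $W$. Conjugation by an element with image $g\in W$ sends $[r]$ to
$[gr]$. Hence the kernel $C$ of $\wt W\to W$ is central. Consider the exact
sequence
$$
H^1(\wt W,\Q)\longrightarrow\operatorname{Hom}(C,\Q)\longrightarrow
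H^2(W,\Q).
$$
The first term vanishes because $\wt W$ is generated by involutions, and
the last by hypothesis. So $C$ is a torsion group. In $\wt W$, the words
$a$ and $b$ differ by an element of $C$. Therefore $a^N=b^N$ in $\wt W$ for
some $N\geq1$.

This means that there is a chain of words $a^N=w_0,w_1,\dots,w_n=b^N$ in
$R_0$, in which each step either applies a relation \eqref{hurwitz}, or
inserts or deletes a square $[r]^2$. All the lengths $|w_i|$ have the same
parity. Choose $\nu$ with $2\nu+|w_0|\geq|w_i|$ for all $i$. Squares are
central in $\cH$, and $u[r]^2=u[\ell]^2$ for $r\in R$, by
Lemma~\ref{squares}. Hence the element
$$
uw[\ell]^{2\nu+|w_0|-|w_i|}w_i\in\cH
$$
is independent of $i$.
\end{proof}

\section{Calabi--Yau divisors}\label{divisors}

\subsection{Repeated blowups}\label{repeated}
Let $P$ be a smooth projective sevenfold with a chosen full exceptional
collection, and let $D\subset P$ be a smooth divisor, possibly
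disconnected. Fix finitely many smooth connected divisors $i:Z\to D$, each
with a chosen full exceptional collection, such that $\omega_D|_Z$ is
trivial. We call them the \emph{marked divisors}. By adjunction, the normal
bundle of $Z$ in $D$ is $\omega_Z$.

Let $K_c\subset K(D)_\Q$ be the span of the groups $i_*K(Z)$. Since $D$ has
even dimension, Serre duality gives $\chi_D(x,\gamma)=\chi_D(\gamma,x)$ for
$x\in K(D)_\Q$ and $\gamma\in K_c$. Put
$$
\mathbf V=K(P)_\Q\oplus K_c,\qquad
\res:\mathbf V\to K(D)_\Q,\quad \res(A+\gamma)=A|_D+\gamma.
$$
Extend the symmetrized Euler form of $P$ to a symmetric form on $\mathbf V$
by
$$
(v,\gamma)=\chi_D(\res v,\gamma),\qquad v\in\mathbf V,\ \gamma\in K_c.
$$
For $B,B'\in K(Z)$, Serre duality on the fivefold $Z$ gives
\begin{equation}\label{push}
(i_*B,i_*B')=\chi_Z(B,B')-\chi_Z(B,B'\otimes\omega_Z)
=\chi_Z(B,B')+\chi_Z(B',B).
\end{equation}
So the collection $B^1,\dots,B^m$ of $Z$ gives roots $\gamma_j=i_*B^j$,
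which we call \emph{marked roots}, and a word
$$
w_Z=[\gamma_1]\cdots[\gamma_m]
$$
of length $p(Z)(1)$. Write $w_P$ for the word given by the collection of
$P$.

If we blow up $P$ along a marked divisor, the strict transform of $D$ maps
isomorphically to $D$. We may therefore blow up along any sequence
$Z_1,\dots,Z_n$ of marked divisors, with repetitions allowed, each being
regarded as a subvariety of the current strict transform of $D$.

\begin{lemma}\label{represent}
The resulting variety $X$ is represented by $w_Pw_{Z_1}\cdots w_{Z_n}$, and
$$
p(X)=p(P)+t\sum_jp(Z_j).
$$
\end{lemma}

\begin{proof}
We use the collections of Section~\ref{blowups}. We show by induction that
they have the required Gram matrix, and that the object attached to a root
$r$ restricts to the class $\res r$ on $D$.

A blowup along $Z$ pulls back the old objects, which changes neither their
Euler pairings nor their restrictions to $D$. It adds the objects $B_0$,
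for $B$ in the collection of $Z$. The exceptional divisor meets the strict
transform of $D$ transversally along $Z$, so $B_0$ restricts to $i_*B$. If
$A$ is an old object with root $r$, then
$$
\chi(\pi^*A,B_0)=\chi_Z(A|_Z,B)=\chi_D(A|_D,i_*B)=(r,i_*B).
$$
If $B$ precedes $B'$, then $\chi(B_0,B'_0)=\chi_Z(B,B')=(i_*B,i_*B')$ by
\eqref{push}. The last assertion is the blowup formula.
\end{proof}

The next lemma is a numerical form of the factorization of a spherical
twist along a semiorthogonal decomposition; compare \cite{HS}.

\begin{lemma}\label{product}
The product of $w_{Z_1}\cdots w_{Z_n}$ is the operator
$$
v\longmapsto v+\res(v)\cdot\big(\cO_D(Z_1+\dots+Z_n)-\cO_D\big)
$$
on $\mathbf V$, where the second term is taken in the summand $K_c$. In
particular, it depends only on the linear equivalence class of $\sum_jZ_j$
on $D$.
\end{lemma}

\begin{proof}
First consider a single word $w_Z$. Applying its reflections from the right
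gives
$$
s_{\gamma_1}\cdots s_{\gamma_m}(v)=v-\sum_jc_j\gamma_j,\qquad
c_j=(v,\gamma_j)-\sum_{l>j}c_l\,\chi_Z(B^j,B^l).
$$
Thus $\beta=\sum_lc_lB^l$ satisfies
$$
\chi_Z(B^j,\beta)=(v,\gamma_j)=\chi_D(i_*B^j,\res v)=\chi_Z(B^j,i^!\res v)
$$
for every $j$. The collection is full, so $\beta=i^!\res v$. It follows that
$$
-\sum_jc_j\gamma_j=-i_*i^!\res v=\res(v)\cdot(\cO_D(Z)-\cO_D).
$$
This proves the case $n=1$. The operator just computed multiplies $\res v$
by $\cO_D(Z)$, and the general case follows by composition.
\end{proof}

\subsection{Two pencils}\label{pencils}
We now construct the divisor $D$. It will have two components $D_2$ and
$D_3$, each the total space of a pencil of Calabi--Yau fivefolds.

Let $c\in\{2,3\}$ and $m=7-c$. Let $Q$ be the blowup of $\PP^6$ along a
coordinate subspace of codimension $c$, with exceptional divisor $E$. It is
a $\PP^m$-bundle over $\PP^{c-1}$. Let $\beta$ be the pullback of the
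hyperplane class of $\PP^6$, and let $\alpha=\beta-E$ be that of
$\PP^{c-1}$. Consider two anticanonical divisors on $Q$:
\begin{itemize}
\item the toric boundary $F=\sum H_i$, which consists of $c$ divisors of
class $\alpha$, $m$ divisors of class $\beta$, and $E$;
\item the sum $F'=\sum H'_j$ of $c-1$ general divisors of class $\alpha$
and $m+1$ general divisors of class $\beta$.
\end{itemize}
By Bertini's theorem, $F+F'$ has simple normal crossings. By a
\emph{stratum} we mean an intersection of components of $F+F'$. The
intersection of $a$ components of class $\alpha$ and $b$ components of
class $\beta$ is
\begin{equation}\label{strata}
\text{a $\PP^{m-b}$-bundle over $\PP^{c-1-a}$ if $b\leq m$},\qquad
\text{a linear $\PP^{6-a-b}$ if $b>m$}.
\end{equation}
Its intersection with $E$ is $\PP^{c-1-a}\times\PP^{m-1-b}$. Here a
projective space of negative dimension is empty.

Call a subvariety \emph{good} if it is smooth and connected, has a full
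exceptional collection, and has Grothendieck group spanned by restrictions
of line bundles from the ambient variety. By the projective bundle formula,
every nonempty stratum is good.

For each pair $(i,j)$ in turn, blow up $H_i\cap H'_j$ and replace all
components of $F$ and $F'$ by their strict transforms. Let $D_c$ be the
result. One such step, with center $Y$, affects the strata as follows.
\begin{itemize}
\item A stratum involving both $H_i$ and $H'_j$ becomes empty.
\item A stratum involving exactly one of them is unchanged.
\item A stratum $T$ involving neither is blown up along the codimension two
stratum $T\cap Y$.
\end{itemize}
So the divisor $F+F'$ keeps simple normal crossings, and by Orlov's theorem
and \eqref{step} its nonempty strata remain good. Both $F$ and $F'$ have
multiplicity one along $Y$, so both remain anticanonical. At the end they
are disjoint, and each component of one of them misses the other. We have
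proved the following.

\begin{lemma}\label{pencil lemma}
The variety $D_c$ is obtained from $\PP^6$ by blowups along good centers.
The divisors $F$ and $F'$ on $D_c$ are linearly equivalent. Their
components are good, and $\omega_{D_c}$ is trivial on each of them.
\end{lemma}

\subsection{Betti numbers of the fibers}
On $D_c$, put $\delta_c=\sum_ip(H_i)-\sum_jp(H'_j)$.

\begin{prop}\label{deltas}
We have
\begin{align*}
\delta_2&=1+22t+127t^2+127t^3+22t^4+t^5,\\
\delta_3&=1+27t+152t^2+152t^3+27t^4+t^5.
\end{align*}
Consequently $6\delta_2-5\delta_3=(1-t)^4(1+t)$.
\end{prop}

\begin{proof}
Write $H_{I,J}=\bigcap_{i\in I}H_i\cap\bigcap_{j\in J}H'_j$. At each stage
of the construction, consider
\begin{equation}\label{invariant}
\sum_{k\geq0}t^k\Bigg(\sum_{|I|=k+1,\,|J|=k}p(H_{I,J})
-\sum_{|I|=k,\,|J|=k+1}p(H_{I,J})\Bigg).
\end{equation}
Suppose we blow up $H_i\cap H'_j$, and let $i\notin I$ and $j\notin J$.
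Then $p(H_{I,J})$ increases by $t\,p(H_{I\cup i,J\cup j})$, while the term
indexed by $(I\cup i,J\cup j)$ disappears. These changes cancel, and the
remaining terms do not change. On $D_c$ the sum \eqref{invariant} equals
$\delta_c$, so we may compute $\delta_c$ on $Q$. For dimension reasons,
only $k=0,1,2$ contribute.

Put $\qn n=1+t+\dots+t^{n-1}$. Record the type of a stratum not involving
$E$ by a monomial $\alpha^a\beta^b$. By \eqref{strata}, its polynomial is
zero for $a\geq c$, and is $\qn{c-a}\qn{m+1-b}$ for $a<c$ and $b\leq m$.
Among intersections of at most five components, the polynomial is unchanged
if we count $E$ as a further divisor of class $\beta$, with one exception.
When $c=3$, the intersection of $E$ with four divisors of class $\beta$ is
empty, whereas $\beta^5$ has polynomial $\qn2$. The signed number of these
exceptional terms in \eqref{invariant} is
$$
\binom42\binom52-\binom41\binom53=20.
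$$

With $E$ counted as $\beta$, the list of classes in $F$ is that of $F'$
with one more $\alpha$. Define $\sigma_k$ by
$\sum_k\sigma_kx^k=(1+x\alpha)^{c-1}(1+x\beta)^{m+1}$. The signed sum of
types in the $k$th bracket of \eqref{invariant} is then
$$
(\sigma_{k+1}+\alpha\sigma_k)\sigma_k-(\sigma_k+\alpha\sigma_{k-1})\sigma_{k+1}
=\alpha(\sigma_k^2-\sigma_{k-1}\sigma_{k+1}).
$$
Modulo $\alpha^c$, this is given by the table
$$
\begin{array}{c|ccc}
&k=0&k=1&k=2\\ \hline
c=2&\alpha&21\alpha\beta^2&105\alpha\beta^4\\
c=3&\alpha&15\alpha\beta^2+10\alpha^2\beta&50\alpha\beta^4+80\alpha^2\beta^3.
\end{array}
$$
Evaluating, and removing the exceptional terms, we obtain
\begin{align*}
\delta_2&=\qn6+21t\qn4+105t^2\qn2,\\
\delta_3&=\qn2\qn5+t\big(15\qn2\qn3+10\qn4\big)+(50+80-20)t^2\qn2.
\end{align*}
These are the stated polynomials, and
$6\delta_2-5\delta_3=1-3t+2t^2+2t^3-3t^4+t^5$.
\end{proof}

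\section{The reflection group}\label{group}

\subsection{The ambient sevenfold}
Let $P_0=\PP^1\times\PP^1\times\PP^5$, with the full exceptional collection
of line bundles $\cO(a,b,c)$, for $0\leq a,b\leq1$ and $0\leq c\leq5$. Let
$P_1$ be its blowup along a line $\PP^1\times\{pt\}\times\{pt\}$. Put
$s=r_0+2$, with $r_0$ as in Theorem~\ref{Borel}. Blow up distinct points
$p_2,p_3,q_1,\dots,q_s$ of $P_1$ away from its exceptional divisor.

For $c=2,3$, identify the exceptional divisor over $p_c$ with $\PP^6$. Blow
up the sevenfold successively along the centers which produce $D_c$ from
$\PP^6$, each regarded as a subvariety of the current strict transform of
this divisor. Let $P$ be the result. It contains the smooth divisor
$$
D=D_2\sqcup D_3.
$$
At every stage, each line bundle on the strict transform of $\PP^6$ extends
to the sevenfold. Indeed, $\cO(1)$ is the conormal bundle of $\PP^6$, and
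each later exceptional divisor is cut out by an exceptional divisor of the
sevenfold. So Lemma~\ref{pencil lemma} gives the following property.
\begin{itemize}
\item[$(*)$] Let $Y$ be a center lying over one of the chosen points, or a
component of $F+F'$ on $D_2$ or $D_3$. Then restriction from the sevenfold
at the corresponding stage is surjective onto $K(Y)$.
\end{itemize}

Give $P$ a full exceptional collection as in Section~\ref{blowups}, using
the collection $\cO,\cO(1)$ on the line and the structure sheaf on each
point. Take as marked divisors all components of $F$ and $F'$ on $D_2$ and
$D_3$. Let $V$ be the quotient of the space $\mathbf V$ of
Section~\ref{repeated} by the radical of its form. We use the same notation
for elements of $\mathbf V$ and their images in $V$. Put
$$
u=w_P\prod_Zw_Z,\qquad \ell=\cO_P,\qquad R=G(u)\ell,
$$
where $Z$ runs once over the marked divisors, in some order.

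Call a root occurring in $u$ \emph{local} if it is marked, or if it was
created by a blowup over one of the chosen points. A vector bundle on $P_1$
is trivial near each of these points. Hence
\begin{equation}\label{rank}
(A,x)=\rk(A)\,(\ell,x)\qquad\text{for $A\in K(P_1)$ and $x$ local}.
\end{equation}
Let $G_0\subset G(u)$ be generated by the reflections in $\ell$ and in the
local roots. Let $M$ be the $\Z$-span of the orbit $G_0\ell$, and let
$U=M\otimes\Q\subset V$.

\begin{lemma}\label{local roots}
The lattice $M$ contains every local root. For every marked root $\gamma$,
there is $x\in M$ with $(x,\gamma)=1$.
\end{lemma}

\begin{proof}
If $r$ is local and $(x,r)=1$ for some $x\in M$, then $r=x-s_rx$ lies in
$M$. We use this observation inductively along the blowups from $P_1$ to
$P$.

At an intermediate stage $P'$, let $K'\subset K(P')$ be the span of $\ell$
and of the local roots created so far, and assume $K'\subset M$. Let $Y$ be
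the next center, of codimension $c$ and with exceptional divisor $E$. We
have $K(P')=K(P_1)+K'$, and $K(P_1)$ restricts to multiples of $\cO_Y$. So
by $(*)$ the restriction $K'\to K(Y)$ is surjective.

Suppose that $0\leq k\leq c-2$ and that $\pi^*A(-kE)\in M$ for all
$A\in K'$. This holds for $k=0$. Given $B$ in the collection of $Y$, choose
$A\in K'$ restricting to its class. By \eqref{pairing} we have
$(\pi^*A(-kE),B_k)=1$, so $B_k\in M$. Then \eqref{step} shows that
$\pi^*A(-(k+1)E)\in M$ for all $A\in K'$. By induction on $k$, all the new
roots lie in $M$.

Finally, let $\gamma=i_*B$ be a marked root of $Z$. By $(*)$ again, some
$x\in K'\subset K(P)$ restricts to the class of $B$. Then
$(x,\gamma)=\chi_Z(B,B)=1$, and so $\gamma\in M$.
\end{proof}

\begin{lemma}\label{nondegenerate}
The quadratic space $U$ is nondegenerate, of Witt index at least $r_0$.
\end{lemma}

\begin{proof}
Let $E_i\simeq\PP^6$ be the exceptional divisor over $q_i$. It contributes
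the local roots $\cO_{E_i}(k)$, for $0\leq k\leq5$. For a line
$L\subset E_1$, the Koszul resolution shows that the class $e=\cO_L(5)$ is
in their span, so $e\in U$. Since $\omega_P$ has degree $-6$ on $L$, Serre
duality gives
$$
(A,e)=\chi(A,e)-\chi(A,e\otimes\omega_P)=6\rk(A),\qquad A\in K(P).
$$
Moreover $e|_D=0$. Thus $e$ is orthogonal to all local roots, and
$(\ell,e)=6$.

Let $v\in U$ be orthogonal to $U$. Write $v=\lambda\ell+y$, with $y$ a
rational combination of local roots. Pairing with $e$ gives $\lambda=0$.
Since $(v,\ell)=0$, equation \eqref{rank} shows that $v$ is orthogonal to
$K(P_1)$. It is orthogonal to the local roots by Lemma~\ref{local roots}.
These classes together span $V$, so $v=0$.

The roots $\cO_{E_i}$ and $\cO_{E_i}(1)$ have pairing $7-1=6$, so they span
a plane of signature $(1,1)$. These $s$ planes are mutually orthogonal.
Hence both indices of inertia of $U$ are at least $s$. By Meyer's theorem,
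an indefinite anisotropic rational form has dimension at most four. So the
Witt index of $U$ is at least $s-2=r_0$.
\end{proof}

\subsection{Eichler transformations}
Consider the classes
$$
f_1=\cO(1,0,0)-\ell,\qquad f_2=\cO(0,1,0)-\ell.
$$
The K\"unneth formula on $P_0$ gives
$$
(f_i,\ell)=(f_i,f_i)=0,\qquad (f_1,f_2)=-2.
$$
By \eqref{rank}, the $f_i$ are orthogonal to all local roots. So they are
fixed by $G_0$ and orthogonal to $U$. Define the nondegenerate subspace
$$
V_0=U\oplus\Q f_1\oplus\Q f_2\subset V,
$$
and let $R_0=R\cap V_0$ and $W$ be as in Proposition~\ref{stable}.

For $x\in U$ and $i=1,2$, define an isometry of $V$ by
$$
\tau_i(x)v=v+(v,f_i)x-(v,x)f_i-\tfrac12(x,x)(v,f_i)f_i.
$$
Direct calculation gives $\tau_i(x)\tau_i(y)=\tau_i(x+y)$, and
$\tau_i(r)=s_rs_{r+f_i}$ when $r\in U$ is a root.

\begin{lemma}\label{orbit}
For $x\in M$, the isometry $\tau_i(x)$ is a product of reflections in
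elements of $R_0$. Every marked root lies in $R_0$.
\end{lemma}

\begin{proof}
Two roots with pairing $\pm1$ span a root system of type $A_2$, so they are
conjugate under the group generated by their reflections. Hence a root
occurring in $u$ lies in $R$ as soon as it has pairing $\pm1$ with an
element of $R$.

The root $\cO_{E_1}$ has pairing $1$ with each of $\ell$, $\ell+f_1$ and
$\ell+f_2$, and all four roots occur in $u$. Therefore $\ell+f_i\in R$.
Applying $G_0$, we find that $r$ and $r+f_i$ lie in $R_0$ for every
$r\in G_0\ell$. These $r$ span $M$, which gives the first assertion. In
particular, $\tau_i(M)\subset G(u)$.

Let $\rho$ be the structure sheaf of the exceptional divisor of
$P_1\to P_0$. It occurs in $u$. By \eqref{pairing},
$$
(\ell,\rho)=\chi(\PP^1,\cO)=1,\qquad
(\ell+f_1,\rho)=\chi(\PP^1,\cO(-1))=0.
$$
So $\rho\in R$ and $(\rho,f_1)=-1$. Let $\gamma$ be a marked root, and
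choose $x\in M$ with $(x,\gamma)=1$. The root $\tau_1(x)\rho$ lies in $R$,
and it equals $\rho-x$ plus a multiple of $f_1$. Both $\rho$ and $f_1$ are
orthogonal to $\gamma$ by \eqref{rank}. Thus $(\tau_1(x)\rho,\gamma)=-1$,
and so $\gamma\in R$. By Lemma~\ref{local roots}, $\gamma$ also lies in
$V_0$.
\end{proof}

\begin{prop}\label{vanishing}
We have $H^2(W,\Q)=0$.
\end{prop}

\begin{proof}
The roots occurring in $u$ have integral pairings, so their $\Z$-span
$\Lambda$ is a $G(u)$-stable lattice in $V$. Hence $W$ preserves the full
lattice $\Lambda_0=\Lambda\cap V_0$ of $V_0$. Put $\Gamma=W\cap\SO(V_0)$.

The groups $\tau_i(U\otimes\R)$, for $i=1,2$, are the unipotent radicals of
the stabilizers of the lines $\R f_i$ in $\SO(V_0\otimes\R)$. These
stabilizers are opposite parabolic subgroups. By Lemma~\ref{orbit},
$\Gamma$ contains the lattice $\tau_i(M)$ of each unipotent radical. It is
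therefore Zariski dense, and by Theorem~\ref{BM} it is a lattice in
$\SO(V_0\otimes\R)$. Being contained in the discrete group
$\SO(\Lambda_0)$, it has finite index there. Lemma~\ref{nondegenerate} and
Theorem~\ref{Borel} now give $H^2(\Gamma,\Q)=0$. The same holds for $W$ by
transfer.
\end{proof}

\section{Hodge numbers in families}\label{proofs}

\subsection{The sevenfolds}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $F_c$ and $F'_c$ for the divisors $F$ and $F'$ on $D_c$. Let $a$ be a
concatenation of the words $w_Z$, where $Z$ runs with multiplicity over the
components of $6F_2+5F'_3$. Define $b$ in the same way from $6F'_2+5F_3$.

These two divisors are linearly equivalent on $D$, so $a$ and $b$ have the
same product by Lemma~\ref{product}. By Proposition~\ref{deltas},
$$
|a|-|b|=6\delta_2(1)-5\delta_3(1)=0.
$$
Their letters lie in $R_0$ by Lemma~\ref{orbit}, and $H^2(W,\Q)=0$ by
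Proposition~\ref{vanishing}. Let $N$ and $\nu$ be the integers provided by
Proposition~\ref{stable}.

Fix a marked divisor $Z$, and consider the words
$$
u_j=u\,w_Z^{2\nu}\,a^{Nj}\,b^{N(k-j)},\qquad 0\leq j\leq k.
$$
Each has the form $w_Pw_{Z_1}\cdots w_{Z_n}$. By Lemma~\ref{represent},
$u_j$ represents an iterated blowup $X_j$ of $P$. This is a smooth
projective rational sevenfold, and
$$
p(X_{j+1})-p(X_j)=Nt(6\delta_2-5\delta_3)=Nt(1-t)^4(1+t).
$$
This proves (1).

Let $[\gamma]$ be a letter of $w_Z$. By Lemma~\ref{squares}(3), we have
$w_Z^{2\nu}=[\gamma]^{2\nu}w$ for some word $w$. Since $\gamma\in R$, parts
(1) and (2) of that lemma give $u\,w_Z^{2\nu}=uw[\ell]^{2\nu}$. Hence, for
$j<k$, Proposition~\ref{stable} gives in $\cH$
\begin{align*}
u_j&=u\,(wa^{Nj})\,[\ell]^{2\nu}\,b^N\,b^{N(k-j-1)}\\
&=u\,(wa^{Nj})\,[\ell]^{2\nu}\,a^N\,b^{N(k-j-1)}=u_{j+1}.
\end{align*}
By Lemma~\ref{mutation}, the single word $u_0$ represents all of the $X_j$.
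This proves (2), and (3) follows from Lemma~\ref{family}.
\end{proof}

\subsection{Dilation weights}

\begin{proof}[Proof of Corollary~\ref{no dilation}]
Take the family of Theorem~\ref{main} with $k=1$. A $\Gm$-action splits the
perfect complex $HH(\cC/S)$ into weight summands. Each of them is perfect,
so its Euler characteristic is constant on $S$. On $\cO(\cL X_j)$, the
dilation summand given by one-forms has Euler characteristic
$h^{1,1}(X_j)$. This number is different for $j=0$ and $j=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
Let $\mathbf H_n$ be the space of rational polynomials
$\sum_{0\leq p,q\leq n}h^{p,q}x^py^q$ satisfying
$h^{p,q}=h^{q,p}=h^{n-p,n-q}$, with $\mathbf H_n=0$ for $n<0$. It is
spanned by the Hodge polynomials of smooth projective $n$-folds \cite{KS}.
Put $t=xy$ and $g=t(1-t)^4(1+t)\in\mathbf H_7$.

Let $T$ be a smooth projective variety of dimension $n-7$. Tensoring the
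family of Theorem~\ref{main} with $\Perf(T)$ shows that $X_0\times T$ and
$X_1\times T$ are categorically deformation equivalent. So an invariant
linear form on $\mathbf H_n$ vanishes on $g\,\mathbf H_{n-7}$. It remains
to show that this subspace contains the common kernel of the listed forms.

Take an element of that kernel, and put $h_i(t)=\sum_qh^{i+q,q}t^q$. Then
$h_i$ vanishes at $0$, $1$ and $-1$, and $(t\,\frac{d}{dt})^2h_i$ vanishes
at $1$. The symmetry $h_i(t)=t^{n-i}h_i(1/t)$ forces the order of vanishing
of a nonzero $h_i$ at $1$ to be even. That order is therefore at least
four, and $g$ divides $h_i$. The quotient satisfies the same symmetry with
$n-7$ in place of $n$. These quotients assemble to an element of
$\mathbf H_{n-7}$, as required.
\end{proof}

\begin{remark}
In a fixed dimension $n\leq4$, the Gram matrix of a full exceptional
collection does determine the Betti numbers, through its size and, for
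$n=4$, the signature of its symmetrization \cite{Ab3}. For $n=5,6$, the
Libgober--Wood identity \cite{LW} reduces the question to whether it
determines the Chern number $c_1c_{n-1}$. We leave these two dimensions
open.
\end{remark}

\end{document}
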